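\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ga}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rank and parity in the differential form spectrum]
{Rank and parity in the differential form spectrum of locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carron and Pedon bounded the differential form spectrum of a hyperbolic manifold from
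below in terms of its critical exponent. We extend their bound to locally symmetric
spaces of any rank. For complex hyperbolic manifolds, below the middle degree, we show
that it is attained in every even degree, and that in every odd degree it can be
improved, uniformly in the group, throughout the nontempered range. An explicit estimate
locates the vanishing threshold in a fixed odd degree up to an error $O(1/n)$.
\end{abstract}

\maketitle

\section{Introduction}

We consider quotients $\Ga\bs X$, where $X=G/K$ is a symmetric space of noncompact type,
$G$ is the identity component of its isometry group, and $\Ga\subset G$ is discrete and
torsion-free. Write $\lambda_0^p(\Ga\bs X)$ for the bottom of the $L^2$ spectrum of the
Hodge--de~Rham Laplacian $\Delta_p$ on $p$-forms, and set
$$\alpha_p=\inf\big(\spec(\Delta_p,X)\smallsetminus\{0\}\big),\qquad
\nu(\Ga)=\big(\lambda_0^0(X)-\lambda_0^0(\Ga\bs X)\big)^{1/2}.$$
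In rank one the metric is normalized as in \cite{CP}, $2\rho$ is the volume entropy and
$\delta(\Ga)$ is the critical exponent. The theorem of Sullivan and Corlette then reads
$\nu(\Ga)=\max(0,\delta(\Ga)-\rho)$. G.~Carron and E.~Pedon proved the following
counterpart for forms (\cite{CP}, Theorem~B).

\begin{theo}\label{A}
If $X$ has rank one and $p\ne\frac12\dim X$, then
$\lambda_0^p(\Ga\bs X)\ge\alpha_p-\nu(\Ga)^2$. In the middle degree the same bound
holds for the nonzero spectrum.
\end{theo}

We improve this theorem in two ways. The first removes the hypothesis on the rank.

\begin{theo}\label{B}
For $X$ of any rank, and for all $\Ga$ and $p$,
$$\spec(\Delta_p,\Ga\bs X)\subset\spec(\Delta_p,X)\cup[\alpha_p-\nu(\Ga)^2,+\infty).$$
\end{theo}

Since $X$ carries no $L^2$ harmonic forms outside the middle degree \cite{Bo}, both
conclusions of Theorem~\ref{A} hold in any rank. In this generality $\nu(\Ga)$ is still
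given by a modified critical exponent (\cite{CP}, \S2.8, and \cite{AZ}). The case
$\nu(\Ga)=0$ follows from the temperedness criterion of C.~Lutsko, T.~Weich and L.~Wolf
\cite{LWW}.

The second improvement, which is our main concern, raises the bound itself. Let
$X=\Hyp^n_\C$ with $n\ge2$ and holomorphic sectional curvature $-4$, so that $\rho=n$.
By Hodge duality we consider only $p<n$; the nonzero spectrum in degree $n$ is contained
in the spectrum in degree $n-1$. Theorem~\ref{A} says that
\begin{equation}\label{CPC}
\lambda_0^p(\Ga\bs\Hyp^n_\C)\ge(n-p)^2-(\delta(\Ga)-n)^2
\quad\text{when } n\le\delta(\Ga)\le 2n-p.
\end{equation}
Whether this can be improved depends on the parity of $p$.

\begin{theo}\label{C}
Let $p<n$ and $n<\delta_0\le2n-p$.
\begin{enumerate}
\item If $p$ is odd, there is $\varepsilon=\varepsilon(n,p,\delta_0)>0$ such that every
$\Ga$ with $\delta(\Ga)\le\delta_0+\varepsilon$ satisfies
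$$\lambda_0^p(\Ga\bs\Hyp^n_\C)\ge(n-p)^2-(\delta_0-n)^2+\varepsilon.$$
\item If $p$ and $\delta_0$ are even integers, equality holds in \eqref{CPC} for some
$\Ga$ with $\delta(\Ga)=\delta_0$.
\end{enumerate}
\end{theo}

The constant $\varepsilon$ comes from a compactness argument and is not effective.
A different method gives an explicit gain.

\begin{theo}\label{D}
If $p<n$ is odd, then for every $\Ga$
$$\lambda_0^p(\Ga\bs\Hyp^n_\C)\ge\tfrac12\big[(n-p+1)^2-3p-1-\nu(\Ga)^2\big].$$
Moreover, $\lambda_0^1(\Ga\bs\Hyp^n_\C)>0$ whenever $\delta(\Ga)<n+\sqrt{n^2-2}$.
\end{theo}

The first bound is positive and better than Theorem~\ref{A} exactly when
$|(n-p)^2-\nu(\Ga)^2|<2n-5p$. At $\delta(\Ga)=2n-p$, where \eqref{CPC} gives $0$, it
gives $n-\frac52p$. The condition in degree one means $\lambda_0^0>2$. For comparison,
$L^2$ harmonic $1$-forms were known to vanish when $\lambda_0^0>2n-1$ by \cite{CP}, and
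when $\lambda_0^0>n+1$ by a theorem of K.-H.~Lam \cite{Lam}.

These results nearly determine the exponent at which zero can enter the spectrum.

\begin{coro}\label{E}
For $p<n$, let $\delta_{n,p}=\inf\{\delta(\Ga):\lambda_0^p(\Ga\bs\Hyp^n_\C)=0\}$.
If $p$ is even, then $\delta_{n,p}=2n-p$. If $p$ is odd, then $\delta_{n,p}>2n-p$ and
$$2n-p+1-\frac{3p+1}{n-p+1}\le\delta_{n,p}\le2n-p+1.$$
\end{coro}

One might guess that $L^2$ harmonic forms of odd degree $p<n$ vanish whenever
$\delta(\Ga)<2n-p+1$. We show that this is true and sharp for convex cocompact groups,
but false in general. We do not determine the exact value of $\delta_{n,p}$ for odd $p$,
and we claim no improvement for quaternionic or octonionic hyperbolic manifolds.

Some earlier results concern related borderline cases. Y.~Shalom (\cite{Sh},
Theorem~1.6) proved the strict inequality $\delta(C)>2n-1$ when a cocompact lattice of
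$SU(n,1)$ is an amalgam over $C$. For real hyperbolic manifolds, Carron \cite{Ca}
obtained rigidity at the vanishing threshold, and D.~Kelmer, O.~Khalil and P.~Sarkar
\cite{KKS} proved a strong spectral gap for each Zariski dense geometrically finite
group with $\delta(\Ga)>\rho$. Theorem~\ref{C} needs no finiteness or density
assumption, and its gain does not depend on $\Ga$.

Section~2 gathers the tools. Theorems~\ref{B}, \ref{C} and \ref{D} are proved in
Sections~3, 4 and 5, and Section~6 deals with the thresholds.

\section{Notations and background material}

Our reference for representation theory is \cite{Kn}. Hermitian products are linear in
the first variable.

\subsection{Differential forms}

A $p$-form on $\Ga\bs X$ is a function on $\Ga\bs G$ of right type $\tau_p$, the
representation of $K$ on $\wedge^p\mathfrak p^*_\C$. By Kuga's formula, $-\Delta_p$ is
the Casimir operator. Let $\pi_\Ga$ be the representation of $G$ on $L^2(\Ga\bs G)$, let
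$\prec$ denote weak containment, and let $-\lambda(\pi)$ be the Casimir eigenvalue of
$\pi$. Decomposing $\pi_\Ga$ into irreducibles gives
\begin{equation}\label{spec}
\spec(\Delta_p,\Ga\bs X)=\overline{\{\lambda(\pi):\pi\in\widehat G,\ \pi\prec\pi_\Ga,\
\operatorname{Hom}_K(\tau_p,\pi)\ne0\}}.
\end{equation}
For $\Ga=\{e\}$, the condition $\pi\prec\pi_\Ga$ means that $\pi$ is tempered.

\subsection{Spherical means}

In any representation, let $P_\tau$ be the projector on the $K$-type $\tau$, and $P$ the
projector on $K$-fixed vectors. If $G$ acts on an $L^2$ space by positivity preserving
unitaries, the character formula for $P_\tau$ gives
\begin{equation}\label{dom}
|P_\tau\psi|\le(\dim\tau)^2P|\psi|.
\end{equation}
Fix an Iwasawa decomposition $G=KAN$. For $\zeta\in\mathfrak a^*$, let $\varphi_\zeta$
be the positive spherical function with parameter $\zeta$ and Laplace eigenvalue
$\|\rho\|^2-\|\zeta\|^2$. For $H\in\overline{\mathfrak a_+}$ we have, with constants
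depending on $G$,
\begin{equation}\label{sph}
\varphi_\zeta(e^H)\le C(1+\|H\|)^{c}\,e^{\|\zeta\|\|H\|-\rho(H)}.
\end{equation}
In rank one we write $A=\{a_t\}$, with $t$ the arclength. Then $\varphi_\nu$ increases
with $\nu\ge0$, and $\varphi_\nu(a_t)\le C_\nu e^{(\nu-\rho)t}$ for $\nu>0$ and $t\ge0$.

\begin{lem}\label{mean}
For all $g\in G$, we have
$\|P\pi_\Ga(g)P\|\le\max_{\|\zeta\|=\nu(\Ga)}\varphi_\zeta(g)$.
\end{lem}

\begin{proof}
There is a positive function $\phi$ on $\Ga\bs X$ with
$\Delta_0\phi=\lambda_0^0(\Ga\bs X)\phi$ (see \cite{Su}). By Karpelevich's theorem (see
\cite{GJT}), its lift to $X$ is an integral, against a positive measure, of Poisson
kernels with real parameters of norm $\nu(\Ga)$. Let $s(g)$ be the maximum in the
statement, so that $s(g^{-1})=s(g)$. The mean value property of Poisson kernels gives
$\int_K\phi(xkg^{\pm1})\,dk\le s(g)\phi(x)$. Now apply Schur's test.
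\end{proof}

\subsection{Principal series in rank one}\label{ps}

Let $M$ be the centralizer of $A$ in $K$. For $\sigma\in\widehat M$, let $I(\sigma,\nu)$
be the space of continuous maps $h:G\to V_\sigma$ such that
$$h(gma_tn)=e^{-(\rho+\nu)t}\sigma(m)^{-1}h(g),$$
with the action $\pi_\nu$ of $G$ by left translations. We identify $h$ with its
restriction to $K$, and use the norm $\|h\|_\infty=\sup_K|h|$. For $\nu>0$, the module
of $K$-finite vectors has a unique irreducible quotient $J(\sigma,\nu)$. Every
nontempered irreducible unitary representation is of this form.

If $J(\sigma,\nu)$ is unitarizable for some $\nu>0$, then $\sigma$ is fixed by the Weyl
group, and the inner product is a real multiple of the Knapp--Stein form $B_\nu$. For
such $\sigma$ and every $\nu>0$, $B_\nu$ is a nonzero invariant Hermitian form on
$I(\sigma,\nu)$ which factors through $J(\sigma,\nu)$. It is given by a convolution on
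$K$ whose kernel is integrable and depends continuously on $\nu$ in $L^1$ (\cite{KS};
\cite{Kn}, Chapters~VII and XVI).

\subsection{The complex hyperbolic space}

Here $G=PU(n,1)$, $K=U(n)$ and $M=U(n-1)$. For $a+b<n$, let $\sigma_{a,b}$ be the
representation of $M$ on primitive $(a,b)$-forms on $\C^{n-1}$. In suitable coordinates
its highest weight is $(1^a,0^{n-1-a-b},(-1)^b)$, where exponents denote repetition.
For $p<n$, every constituent of $\tau_p|_M$ is a $\sigma_{a,b}$ with $a+b\le p$, by the
Lefschetz decomposition.

If $\sigma$ has highest weight $\mu$, the infinitesimal character of $I(\sigma,\nu)$ is
$$\Big(\big(\mu_i+\tfrac n2-i\big)_{1\le i\le n-1},\ z+\tfrac\nu2,\ z-\tfrac\nu2\Big),
\qquad z=-\tfrac12\textstyle\sum_i\mu_i.$$
For $\sigma=\sigma_{a,b}$ and $\nu=n-a-b$ it is that of the trivial representation, so
\begin{equation}\label{cas}
\lambda(J(\sigma_{a,b},\nu))=(n-a-b)^2-\nu^2.
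\end{equation}
We need one fact from H.~Kraljevi\'c's description of the unitary dual \cite{Kr}.

\begin{lem}\label{nonunit}
If $z\in\frac n2+\Z$ and $z\ne\mu_i+\frac n2-i$ for all $i$, then $J(\sigma,\nu)$ is not
unitarizable for any $\nu>0$.
\end{lem}

This is the case where $I(\sigma,0)$ splits into two limits of discrete series. Their
lowest $K$-types occur in $J(\sigma,\nu)$. On them, Parthasarathy's Dirac inequality is
an equality at $\nu=0$ and fails for $\nu>0$.

\section{The differential form spectrum in arbitrary rank}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\pi$ be as in \eqref{spec}. If $\pi$ is tempered, then
$\lambda(\pi)\in\spec(\Delta_p,X)$. Otherwise $\pi$ is the Langlands quotient of some
$\Ind_{M'A'N'}^G(\sigma\otimes e^\zeta)$. Here $M'A'N'$ is a proper standard parabolic
subgroup, $\sigma$ is tempered, and the vector $H$ dual to $\re\zeta$ lies in the open
positive chamber of $\mathfrak a'$. By Langlands' limit formula (\cite{Kn},
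Chapter~VII), there are $K$-finite vectors $v,w$ of $\pi$ such that
$$e^{t(\rho-\zeta)(H)}\ip{\pi(e^{tH})v}{w}$$
has a nonzero limit as $t\to+\infty$. On the other hand, weak containment and
\eqref{dom} give
$$\|P_\tau\pi(g)P_{\tau'}\|\le\|P_\tau\pi_\Ga(g)P_{\tau'}\|
\le(\dim\tau\dim\tau')^2\|P\pi_\Ga(g)P\|.$$
Comparing growth rates by Lemma~\ref{mean} and \eqref{sph}, we get
$\|H\|^2\le\nu(\Ga)\|H\|$, that is,
\begin{equation}\label{zeta}
\|\re\zeta\|\le\nu(\Ga).
\end{equation}

The representation $\pi'=\Ind_{M'A'N'}^G(\sigma\otimes e^{i\im\zeta})$ is tempered and
contains all the $K$-types of $\pi$. Hence $\lambda(\pi')\in\spec(\Delta_p,X)$. The
Casimir eigenvalue of $\Ind(\sigma\otimes e^\zeta)$ is a real constant plus the complex
bilinear square of $\zeta$. Taking real parts, we find
$\lambda(\pi')=\lambda(\pi)+\|\re\zeta\|^2$. This number is positive, so it is at least
$\alpha_p$. By \eqref{zeta}, $\lambda(\pi)\ge\alpha_p-\nu(\Ga)^2$.
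\end{proof}

\section{Optimality of the bound on complex hyperbolic manifolds}

\subsection{Cartan powers}

In this section $G=PU(n,1)$. Let $\sigma^{[l]}$ be the irreducible representation of
$M$ whose highest weight is $l$ times that of $\sigma$, and let
$\Pi_l:V_\sigma^{\otimes l}\to V_{\sigma^{[l]}}$ be the orthogonal projection. We have
\begin{equation}\label{cartan}
\Pi_l(w^{\otimes l})\ne0\quad\text{for } w\ne0.
\end{equation}
Indeed, if $w_0$ is a highest weight vector, then $(\sigma(m)w_0)^{\otimes l}$ lies in
$V_{\sigma^{[l]}}$, and $\ip{w}{\sigma(m)w_0}\ne0$ for some $m\in M$.

The next result shows that asymptotic equality in \eqref{zeta} has consequences for all
Cartan powers. It is analogous to the cyclicity of the peripheral spectrum of a positive
operator, and we borrow from that theory \cite{Lo} the passage to a lattice of sequences.

\begin{prop}\label{powers}
Let $\nu>0$. Assume that $\limsup\nu(\Ga_j)\le\nu$, that $\nu_j\to\nu$, and that
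$J(\sigma,\nu_j)$ is unitary and weakly contained in $\pi_{\Ga_j}$. Then
$J(\sigma^{[l]},\nu)$ is unitarizable for every $l\ge1$.
\end{prop}

\begin{proof}
\emph{Step 1: a limit space.} After extracting a subsequence and choosing a sign, we
have $B_{\nu_j}\ge0$, hence $B_\nu\ge0$. Fix a $K$-finite $h_0$ with
$B_\nu(h_0,h_0)=1$. The functions $B_{\nu_j}(\pi_{\nu_j}(g)h_0,h_0)$ converge locally
uniformly to $B_\nu(\pi_\nu(g)h_0,h_0)$. As $J(\sigma,\nu_j)$ is irreducible, the $j$-th
of them is a locally uniform limit of diagonal coefficients of $\pi_{\Ga_j}$
(\cite{BHV}, Proposition~F.1.4). So there are $\psi_j\in L^2(\Ga_j\bs G)$ with
\begin{equation}\label{coef}
\ip{\pi_{\Ga_j}(g)\psi_j}{\psi_j}\longrightarrow B_\nu(\pi_\nu(g)h_0,h_0)
\quad\text{locally uniformly.}
\end{equation}

Consider the bounded sequences $f_j\in L^2(\Ga_j\bs G)$ such that
$\sup_j\|\pi_{\Ga_j}(g)f_j-f_j\|\to0$ as $g\to e$. They form a space which is stable
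under $G$, conjugation and modulus, and which contains $(\psi_j)$ by \eqref{coef}. Take
the limit of the inner products along a nonprincipal ultrafilter, and pass to the
Hausdorff completion. Let $\cL$ be the smallest closed subspace containing $(\psi_j)$
and stable under these three operations.

Then $\cL$ is a separable Hilbert lattice. By the Bohnenblust--Kakutani theorem (see
\cite{La}), $\cL=L^2(\Omega)$ for a standard probability space $\Omega$. The group $G$
acts on $\cL$ by a continuous unitary representation $\pi$. Each $\pi(g)$ is a lattice
automorphism, so it has the form $f\mapsto r_g\cdot(f\circ T_g)$, where $r_g>0$ and $T_g$
is a nonsingular automorphism of $\Omega$. By equicontinuity, integrals over $K$ may be
computed term by term. Lemma~\ref{mean} therefore gives
\begin{equation}\label{decay}
\|P\pi(a_t)P\|\le\varphi_\nu(a_t)\le C_\nu e^{(\nu-\rho)t}\qquad(t\ge0).
\end{equation}
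By \eqref{coef}, the vector $(\psi_j)$ generates a copy of $J(\sigma,\nu)$. We obtain a
nonzero bounded intertwining operator $\Phi:I(\sigma,\nu)\to\cL$.

\emph{Step 2: domination.} We claim that there is $\Psi\in\cL$ such that
\begin{equation}\label{order}
|\Phi(h)|\le\|h\|_\infty\Psi\qquad\text{for all } h\in I(\sigma,\nu).
\end{equation}
Let $\bar N$ be the group opposite to $N$, and fix a nonzero function $\chi\ge0$ in
$C_0^\infty(\bar N)$. For $w\in V_\sigma$, let $v_w\in I(\sigma,\nu)$ be the smooth
vector supported in $\bar NMAN$ with $v_w(\bar n)=\chi(\bar n)w$. Then
$$e^{(\rho-\nu)t}\,\pi_\nu(a_t)v_w(\bar n)=e^{2\rho t}\chi(a_{-t}\bar na_t)\,w.$$
The scalar factor on the right has constant integral over $\bar N$, and its support
shrinks to $e$ as $t\to+\infty$. Thus, once $\chi$ is suitably normalized,
$$h_t=e^{(\rho-\nu)t}\int_K\pi_\nu(ka_t)\,v_{h(k)}\,dk$$
converges to $h$ uniformly on $K$, for every $h\in I(\sigma,\nu)$.

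Let $(w_i)$ be an orthonormal basis of $V_\sigma$, and put
$$f_0=\sum_i\sum_{\tau\in\widehat K}(\dim\tau)^2\,P|\Phi(P_\tau v_{w_i})|.$$
The series converges in $\cL$ because the $v_{w_i}$ are smooth. Its sum is $K$-fixed,
and $|\Phi(v_w)|\le|w|f_0$ by \eqref{dom}. Consequently
$$|\Phi(h_t)|\le\|h\|_\infty\Psi_t,\qquad\text{where }
\Psi_t=e^{(\rho-\nu)t}P\pi(a_t)Pf_0.$$
By \eqref{decay}, the $\Psi_t$ are bounded in $\cL$. Any weak limit point $\Psi$ as
$t\to+\infty$ satisfies \eqref{order}.

\emph{Step 3: powers of boundary measures.} Apply \eqref{order} to a countable dense
$\mathbb Q(i)$-subspace of $I(\sigma,\nu)$. We get continuous linear forms $F_y$ on
$I(\sigma,\nu)$, for $y\in\Omega$, such that $\|F_y\|\le\Psi(y)$ and, for each $h$,
$\Phi(h)(y)=F_y(h)$ almost everywhere. For each $g$, the equivariance of $\Phi$ means
\begin{equation}\label{equiv}
F_y\circ\pi_\nu(g)=r_g(y)\,F_{T_gy}\quad\text{for almost every } y.
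\end{equation}

Any continuous linear form on $I(\sigma,\nu)$ has a unique polar decomposition
$F(h)=\int_{K/M}\ip{h}{w}\,d\mu$. Here $\mu$ is a finite positive measure and $w$ is a
measurable unit section of $K\times_MV_\sigma$. Define
$$F^{[l]}(h')=\int_{K/M}\ip{h'}{\Pi_l(w^{\otimes l})}\,d\mu,\qquad
h'\in I(\sigma^{[l]},\nu).$$
Then $\|F^{[l]}\|\le\|F\|$, and $(rF)^{[l]}=rF^{[l]}$ for $r>0$. By \eqref{cartan},
$F^{[l]}\ne0$ if $F\ne0$. The operator $\pi_\nu(g)$ is composed of a unitary bundle
automorphism, given by an $M$-valued cocycle, and of a positive scalar factor. Neither
the cocycle nor the factor depends on $\sigma$. Hence
\begin{equation}\label{natural}
(F\circ\pi_\nu(g))^{[l]}=F^{[l]}\circ\pi_\nu(g).
\end{equation}
Finally, $F^{[l]}$ depends measurably on $F$. To see this, view both as vector measures
in a Borel unitary trivialization. By martingale convergence, the value of $F^{[l]}$ on
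a Borel set is the limit of $\sum_U|F(U)|^{1-l}\,\Pi_l(F(U)^{\otimes l})$ along a
refining, generating sequence of finite partitions of that set.

We may therefore set $\Phi_l(h')(y)=F_y^{[l]}(h')$. This is a bounded map from
$I(\sigma^{[l]},\nu)$ to $\cL$. It is nonzero because $I(\sigma^{[l]},\nu)$ is
separable, and equivariant by \eqref{equiv} and \eqref{natural}. The image of the
$K$-finite vectors is a nonzero unitarizable module of finite length, hence semisimple.
Being a quotient of $I(\sigma^{[l]},\nu)$, it is $J(\sigma^{[l]},\nu)$.
\end{proof}

\subsection{Odd degrees}

\begin{proof}[Proof of Theorem~\ref{C}\,(1)]
Put $\nu=\delta_0-n>0$. If the assertion fails, there are groups $\Ga_j$ with
$$\nu(\Ga_j)\le\nu+1/j,\qquad\lambda_0^p(\Ga_j\bs\Hyp^n_\C)<(n-p)^2-\nu^2+1/j.$$
For large $j$ the right-hand side is below $\lambda_0^p(\Hyp^n_\C)=(n-p)^2$. By
\eqref{spec}, \eqref{cas}, \eqref{zeta} and Frobenius reciprocity, we find unitary
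representations $J(\sigma_{a,b},\nu_j)\prec\pi_{\Ga_j}$ with $a+b\le p$ and
$$0<\nu_j\le\nu+1/j,\qquad(n-a-b)^2-\nu_j^2<(n-p)^2-\nu^2+1/j.$$
We may assume that $(a,b)$ does not depend on $j$. These inequalities force $a+b=p$ and
$\nu_j\to\nu$. By Proposition~\ref{powers}, $J(\sigma_{a,b}^{[n]},\nu)$ is unitarizable.

The highest weight $\mu$ of $\sigma_{a,b}^{[n]}$ has entries in $n\Z$, and
$z=-n(a-b)/2$. Since $a-b$ is odd, $z$ belongs to $\frac n2+\Z$ and lies at distance
$\frac n2$ from $n\Z$. Each $\mu_i+\frac n2-i$ lies at distance at most $\frac n2-1$
from $n\Z$. This contradicts Lemma~\ref{nonunit}.
\end{proof}

\subsection{Even degrees}

\begin{proof}[Proof of Theorem~\ref{C}\,(2)]
Write $p=2b$, $\delta_0=2r$ and $\nu=2r-n$, so that $b\le n-r$. Let $G'=SU(r,1)$ act on
$\Hyp^n_\C$ in the standard way, with $A\subset G'$ and maximal compact subgroup $K'$.
Let $\Ga$ be a torsion-free cocompact lattice of $G'$. Then $\delta(\Ga)=2r$.

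The group $K'$ acts by scalars on the normal space to $\Hyp^r_\C$ at the origin. It
therefore fixes the volume form $\omega$ of a complex $b$-plane in that space. Let
$\Pi$ be the orthogonal projection of $\wedge^p\mathfrak p^*_\C$ on the primitive
$(b,b)$-forms of $\C^{n-1}$, and let $v=\Pi\omega$. Then $v$ is fixed by the centralizer
of $A$ in $K'$. Also $v\ne0$. Indeed $2b\le n-1$, and if
$\omega=\omega_1\wedge\dots\wedge\omega_b$ in terms of the area forms of coordinate
lines, then $\omega$ is not orthogonal to the primitive form
$\bigwedge_{i\le b}(\omega_i-\omega_{b+i})$.

Since $\rho+\nu=2r$, for $h\in I(\sigma_{b,b},\nu)$ the restriction of $\ip{h}{v}$ to
$G'$ is a density on $\partial\Hyp^r_\C$. So $F(h)=\int_{K'}\ip{h(k)}{v}\,dk$ is
$G'$-invariant. For $w\in\wedge^p\mathfrak p^*_\C$ put $h_w(k)=\Pi\tau_p(k)^{-1}w$.
The formula $\ip{w}{u(g)}=F(\pi_\nu(g)h_w)$ defines a $G'$-invariant $p$-form $u$, and
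$\Delta_pu=((n-p)^2-\nu^2)u$ by \eqref{cas}. It is nonzero because
$\ip{\omega}{u(e)}=|v|^2$.

In the ball model, take $x$ orthogonal to $\C^r$ and at distance $t$ from the origin.
With the probability measure on the sphere,
$$|u(x)|\le|v|\int_{S^{2r-1}}\Big(\frac{1-|x|^2}{|1-\ip{x}{s}|^2}\Big)^{r}ds
=|v|(\cosh t)^{-2r}.$$
The tubes around $\Ga\bs\Hyp^r_\C$ have volume $O(e^{2nt})$, and $4r>2n$. Hence $u$ is
square integrable on $\Ga\bs\Hyp^n_\C$, and equality holds in \eqref{CPC}.
\end{proof}

\section{A nonlinear Bochner formula}

To prove Theorem~\ref{D}, we integrate the curvature of the line bundle spanned by a
form $u$ against a tensor quadratic in $u$. The divergence identity we use is the
K\"ahler version of the conservation of the stress-energy tensor. Integrating a Chern
form against a semipositive form is familiar from N.~Mok's work on metric rigidity
\cite{Mok}.

\begin{prop}\label{boch}
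Let $u$ be a smooth, compactly supported, primitive form of type $(a,b)$ on
$\Ga\bs\Hyp^n_\C$, with $\|u\|=1$. Put $p=a+b$, $m=a-b$ and $Q=(\Delta_pu|u)$, and
assume $m\ge0$. Then $\lambda_0^0=\lambda_0^0(\Ga\bs\Hyp^n_\C)$ satisfies
$$\lambda_0^0\le2Q+C_{a,b},\qquad\text{where } C_{a,b}=4b(n+1-a)+2mp+2a.$$
If $(a,b)=(1,0)$, then moreover
$\lambda_0^0+\max\big(0,\sqrt{\lambda_0^0}-2\sqrt Q\big)^2\le2Q+4$.
\end{prop}

\begin{proof}
Let $(Z_i)$ be a unitary frame of type $(1,0)$, parallel at the point considered.
Write $\nabla_i,\nabla_{\bar i}$ for the derivatives along $Z_i,\bar Z_i$, write
$\iota_i,\bar\iota_i$ for the interior products by these vectors, and let $e_i,\bar e_i$
be their adjoints. Then
$$\partial=\sum e_j\nabla_j,\quad\bar\partial=\sum\bar e_j\nabla_{\bar j},\quad
\partial^*=-\sum\iota_j\nabla_{\bar j},\quad\bar\partial^*=-\sum\bar\iota_j\nabla_j.$$
Define Hermitian matrices by
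$$S'_{ij}=\ip{\iota_iu}{\iota_ju},\qquad S''_{ij}=\ip{\bar\iota_ju}{\bar\iota_iu},
\qquad S=S'+S''.$$
Both $S'$ and $S''$ lie between $0$ and $|u|^2I$, and their traces are $a|u|^2$ and
$b|u|^2$.

\emph{Step 1: curvature.} From $R(Z_i,\bar Z_j)Z_k=-2(\delta_{ij}Z_k+\delta_{jk}Z_i)$ we
get $R(Z_i,\bar Z_j)=2(m\delta_{ij}+e_j\iota_i-\bar e_i\bar\iota_j)$ on $(a,b)$-forms.
So the matrix $T_{ij}=\ip{R(Z_i,\bar Z_j)u}{u}$ equals $2(m|u|^2I+S'-S'')$, and
\begin{equation}\label{ST}
\tr(ST)=2\big(mp|u|^4+\tr S'^2-\tr S''^2\big)\le2(mp+a)|u|^4.
\end{equation}
Let $\nabla',\nabla''$ be the $(1,0)$ and $(0,1)$ parts of $\nabla$. Integration by
parts gives $\|\nabla'u\|^2-\|\nabla''u\|^2=\int\tr T=2(n+1)m$. The Weitzenb\"ock
formula for primitive forms (\cite{CP}, \S4.2) gives $\|\nabla u\|^2=Q+2p(n+1)-4ab$.
Subtracting,
\begin{equation}\label{weitz}
2\|\nabla''u\|^2=Q+4b(n+1-a).
\end{equation}

\emph{Step 2: the divergence of $S$.} The relation $e_j\iota_i+\iota_ie_j=\delta_{ij}$
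and its conjugate yield
\begin{align*}
\textstyle\sum_j\nabla_jS'_{ij}
&=\ip{\nabla_iu}{u}-\ip{\partial u}{e_iu}-\ip{\iota_iu}{\partial^*u},\\
\textstyle\sum_j\nabla_jS''_{ij}
&=\ip{u}{\nabla_{\bar i}u}-\ip{\bar e_iu}{\bar\partial u}
-\ip{\bar\partial^*u}{\bar\iota_iu}.
\end{align*}
We write the sum of these identities as
\begin{equation}\label{div}
\textstyle\sum_j\nabla_jS_{ij}=Z_i|u|^2-E_i,
\end{equation}
where $E$ is a $(1,0)$-form. Choose the frame so that $E_i=0$ for $i>1$ at the given
point. We have $|e_1u|^2+|\iota_1u|^2=|\bar e_1u|^2+|\bar\iota_1u|^2=|u|^2$, so the
Cauchy--Schwarz inequality gives
\begin{equation}\label{err}
|E|^2\le2|u|^2\big(|du|^2+|d^*u|^2\big).
\end{equation}

\emph{Step 3: the Chern form.} Fix $\kappa>0$ and set
$$f=(|u|^2+\kappa)^{1/2},\qquad\xi_i=\frac{\ip{\nabla_iu}{u}}{f},\qquad
\eta_i=\frac{\ip{u}{\nabla_{\bar i}u}}{f}.$$
Then $\xi+\eta=2\partial f$, hence $|\xi+\eta|^2=2|df|^2$. The compactly supported
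$1$-form $\theta=f^{-2}\ip{\nabla u}{u}-d\log f$ is purely imaginary, and
$\theta(Z_i)=(\xi_i-\eta_i)/(2f)$. Differentiating it, we find
\begin{equation}\label{chern}
f^2\,d\theta(Z_i,\bar Z_j)=T_{ij}-W'_{ij}+W''_{ij},
\end{equation}
where
$$W'_{ij}=\ip{\nabla_iu}{\nabla_ju}-\xi_i\bar\xi_j,\qquad
W''_{ij}=\ip{\nabla_{\bar j}u}{\nabla_{\bar i}u}-\eta_i\bar\eta_j.$$
Since $|u|\le f$, both $W'$ and $W''$ are positive semidefinite. Note that
$\tr W''=|\nabla''u|^2-|\eta|^2$.

\emph{Step 4: integration.} Let $\mathcal I=\int\sum_{i,j}S_{ji}\,d\theta(Z_i,\bar Z_j)$.
Integrating by parts, and using \eqref{div} and then \eqref{err}, we get
$$\mathcal I=\re\int\ip{\xi+\eta-E/f}{\xi-\eta}
\ge\|\xi\|^2-\|\eta\|^2-\sqrt{2Q}\,\|\xi-\eta\|.$$
On the other hand $0\le S\le2f^2I$, so \eqref{chern}, \eqref{ST} and \eqref{weitz} give
$$\mathcal I\le2(mp+a)+2\|\nabla''u\|^2-2\|\eta\|^2=C_{a,b}+Q-2\|\eta\|^2.$$
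As $\|\xi\|^2+\|\eta\|^2=\|df\|^2+\frac12\|\xi-\eta\|^2$, the two estimates combine into
\begin{equation}\label{key}
\|df\|^2+\tfrac12\big(\|\xi-\eta\|-\sqrt{2Q}\big)^2\le2Q+C_{a,b}.
\end{equation}
The function $f-\sqrt\kappa$ has compact support and tends to $|u|$ in $L^2$ as
$\kappa\to0$. Hence $\liminf\|df\|^2\ge\lambda_0^0$, which proves the first assertion.

If $(a,b)=(1,0)$, then $C_{a,b}=4$, and $2\|\eta\|\le\sqrt{2Q}$ by \eqref{weitz}. Thus
$\|\xi-\eta\|\ge\sqrt2\,\|df\|-\sqrt{2Q}$, and \eqref{key} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The claimed bound equals $\frac12[(n-p)^2-\nu(\Ga)^2+2n-5p]$. If $2n\le5p$, it follows
from Theorem~\ref{A} and the nonnegativity of $\Delta_p$. Assume $2n>5p$.

The Laplacian commutes with conjugation and with the type and Lefschetz decompositions.
It is therefore enough to consider primitive $(a,b)$-forms with $a>b$ and $a+b\le p$
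odd. If $a+b<p$, Theorem~\ref{A} gives the stronger bound
$\max(0,(n-p+2)^2-\nu(\Ga)^2)$. If $a+b=p$, then $1\le m\le p$ and
$$C_{a,b}=n^2-(n-p+1)^2+3p+1+(m-1)(m+2p-2n).$$
The last product is nonpositive. Since $\lambda_0^0=n^2-\nu(\Ga)^2$, the bound follows
from Proposition~\ref{boch}.

If $\lambda_0^1=0$, we can let $Q\to0$ among forms of type $(1,0)$. The second assertion
of the proposition gives $\lambda_0^0\le2$, that is, $\delta(\Ga)\ge n+\sqrt{n^2-2}$.
\end{proof}

\section{Applications to cohomology}

Let $\cH^p(Y)$ be the space of $L^2$ harmonic $p$-forms on $Y=\Ga\bs\Hyp^n_\C$. For
convex cocompact $\Ga$, it is shown in \cite{CP}, \S4.3, using a theorem of Ohsawa and
Takegoshi, that $\cH^q(Y)\simeq H^q(Y)$ for $q>n$. By Hodge duality,
\begin{equation}\label{OT}
\cH^p(Y)\simeq H^{2n-p}(Y)\qquad(p<n).
\end{equation}
In this class the exact threshold is obtained by combining known theorems.

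\begin{prop}\label{cc}
Let $p<n$ be odd. If $\Ga$ is convex cocompact and $\delta(\Ga)<2n-p+1$, then
$\cH^p(Y)=\{0\}$. There is a convex cocompact $\Ga$ with $\delta(\Ga)=2n-p+1$ and
$\cH^p(Y)\ne\{0\}$.
\end{prop}

\begin{proof}
Write $2n-p+1=2r$ and assume $\delta(\Ga)<2r$. Then $Y$ is a noncompact, strongly
pseudoconvex K\"ahler manifold. By a theorem of C.~Connell, D.~B.~McReynolds and S.~Wang
\cite{CMW}, the condition $\delta(\Ga)<2r$ excludes compact analytic subsets of
dimension at least $r$. The Remmert reduction thus maps $Y$ properly onto a Stein space
with fibres of dimension less than $r$. Hence the Dolbeault groups $H^{i,j}(Y)$ vanish
for $j\ge r$.

By T.~Ohsawa's theorem (\cite{Oh}; see also \cite{Dem}), Hodge decomposition and Hodge
symmetry hold in degrees greater than $n$ on a strongly pseudoconvex K\"ahler manifold.
If $i+j=2r-1$, then $\max(i,j)\ge r$. So $H^{2r-1}(Y)=\{0\}$, and \eqref{OT} applies.

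For the example, take a torsion-free cocompact lattice $\Ga\subset SU(r,1)$ with nonzero
first Betti number, as constructed by D.~Kazhdan \cite{Kaz}. Then $\delta(\Ga)=2r$, and
$H^{2r-1}(Y)\simeq H^{2r-1}(\Ga\bs\Hyp^r_\C)\ne\{0\}$ by Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
For even $p$, use Theorem~\ref{A} and Theorem~\ref{C}\,(2) with $\delta_0=2n-p$. For odd
$p$, Theorem~\ref{C}\,(1) with the same $\delta_0$ gives $\delta_{n,p}>2n-p$, and
Proposition~\ref{cc} gives the upper bound. The remaining bound follows from
Theorem~\ref{D} and the inequality $\sqrt{x^2-c}\ge x-c/x$ for $0\le c\le x^2$, with
$x=n-p+1$ and $c=3p+1$. When $c>x^2$ it is weaker than $\delta_{n,p}>2n-p$.
\end{proof}

Convex cocompactness cannot be dropped from Proposition~\ref{cc}.

\begin{prop}
There is $\Ga\subset PU(2,1)$ with $\delta(\Ga)<4$ and $\cH^1(Y)\ne\{0\}$. Consequently
$2+\sqrt2\le\delta_{2,1}<4$.
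\end{prop}

\begin{proof}
R.~Livn\'e constructed a compact quotient of $\Hyp^2_\C$ which fibres holomorphically
over a curve of genus at least two (see \cite{Der}). Its fundamental group surjects onto
a free group of rank two; let $\Ga$ be the kernel. The covering group of $Y$ is not
amenable, so $\lambda_0^0(Y)>0$ by R.~Brooks' theorem \cite{Br}, and $\delta(\Ga)<4$.
Moreover $Y$ has infinitely many ends and positive injectivity radius. Its first
cohomology group with compact support is thus nonzero, and it injects into $\cH^1(Y)$ by
\cite{CP}, Proposition~5.1. The lower bound on $\delta_{2,1}$ comes from
Theorem~\ref{D}.
\end{proof}

\end{document}
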